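\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\git}{/\!\!/}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\MT}{M^{\mathrm{T}}}
\newcommand{\Dsg}{D^{\CC^{\ast}}_{\mathrm{sg}}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
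\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

\title[Thaddeus pair moduli spaces via tilting bundles]
{Derived categories of Thaddeus pair moduli spaces via tilting bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Koseki and Toda: the moduli spaces of
Thaddeus pairs and of dual pairs on a curve differ by a d-critical flip, and
the derived category of the second embeds in that of the first. Both spaces
are critical loci on the two sides of a single algebraic flip. We compare the
two sides by an explicit sum of Schur functors of the universal bundle at a
point. No window subcategories or analytic local models are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper we reprove the main theorem of~\cite{KT} by writing down one
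vector bundle. We begin with the statement and its background, and then
explain the argument and where its ingredients come from.

\subsection{Main result}
Fix a smooth complex projective curve $C$ of genus $g$. The slope of a bundle
$E$ on $C$ is $\chi(E)/\rank(E)$. A \textit{Thaddeus pair}~\cite{Tha} consists
of a semistable bundle $E$ and a non-zero section $s$ which lies in no proper
subbundle of the same slope. We write $\MT(r,d)$ for the moduli space of such
pairs with $\rank(E)=r$ and $\chi(E)=d$, and $M(r,d)$ for the coarse moduli
space of semistable bundles with these invariants. The maps $\pi^+(E,s)=[E]$
and $\pi^-(E,s)=[E^{\vee}\otimes\omega_C]$ form a diagram
\begin{align}\label{dia:main}
\xymatrix{
\MT(r,d) \ar[rd]_-{\pi^+} & & \MT(r,-d) \ar[ld]^-{\pi^-} \\
& M(r,d). &
}
\end{align}

\begin{thm}[{\cite[Theorem~1.1]{KT}}]\label{thm:main}
Let $d\ge 0$.

(i) The diagram \eqref{dia:main} is a d-critical flip when $d>0$, and a
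d-critical flop when $d=0$.

(ii) There is a fully faithful functor
\begin{align*}
\Phi_M\colon D^b(\MT(r,-d))\hookrightarrow D^b(\MT(r,d)),
\end{align*}
which is an equivalence when $d=0$.
\end{thm}

The terms in (i) are recalled in Appendix~\ref{sec:app}. We prove (i) with one
algebraic chart over the whole of $M(r,d)$. Our functor $\Phi_M$ commutes with
tensoring by vector bundles pulled back by $\pi^{\pm}$. Thus for $d=0$ it is an
equivalence over $M(r,d)$, and not merely an abstract one.

\subsection{Motivation and Background}
The D/K conjecture of Bondal--Orlov and Kawamata~\cite{BO,Kaw} predicts that a
flip of smooth varieties induces an embedding of derived categories.
Toda~\cite{Tod1} proposed an analogue for Joyce's d-critical loci~\cite{Joy},
and established it for certain simple wall-crossings in~\cite{Tod2}. These
include the case $r=1$ of Theorem~\ref{thm:main}.

For $r>1$ the difficulty lies over the strictly semistable bundles. Koseki and
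Toda realize both derived categories as window subcategories of a
factorization category on a stack, and compare them analytically locally
through the Ext-quivers of polystable bundles~\cite{Tod3}. There they apply
the magic window theorem~\cite{SV,HLS}, together with an analysis of windows
under Kn\"orrer periodicity. They deduce (i) from the same local models and a
theorem on flips of quiver moduli~\cite{Tod1}.

A standard flip needs none of this. The line bundles
$\oO,\ldots,\oO(m-1)$ of Beilinson generate one side, and on both sides their
sum has the same endomorphisms and no higher self-extensions. We show that
this argument works in every rank.

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}
Fix $p\in C$ and $m\gg0$. The cohomology of $E$ is computed by
\begin{align*}
\psi\colon F_0(E)=H^0(E(mp))\to F_1(E)=H^0(E(mp)/E).
\end{align*}
As in~\cite{KT}, we consider triples $(E,u,v)$ with $u\in F_0(E)$ and
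$v\in F_1(E)^{\vee}$, and the function $w=v(\psi(u))$. There are two GIT
quotients $Y^{\pm}$, on which the critical locus of $w$ is $\MT(r,\pm d)$. A
codimension count and the weight of the canonical bundle show that
$Y^+\dashrightarrow Y^-$ is itself a flip or a flop. This proves (i).

For (ii) we may assume $g\ge2$. Let $V$ be the rank $r$ bundle with fibers
$E_p$. We replace Beilinson's collection by
\begin{align*}
\tT=\bigoplus_{\xi}\Sch^{\xi}V,
\end{align*}
where $\xi$ runs over the dominant weights in a polytope depending only on
$g,r,m$. Two facts are needed (Theorem~\ref{thm:tilt}).
\begin{itemize}
\item[(a)] Over $M(r,d)$, the bundle $\tT$ has no higher self-extensions on
$Y^{\pm}$, and the same endomorphisms on both. This follows from
Riemann--Roch and Teleman's quantization theorem.
\item[(b)] Over $M(r,d)$, the bundle $\tT$ generates the derived category of
$Y^-$. This follows from Koszul complexes on the flag bundle of $V$.
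\end{itemize}
The point in (b) is that the stack of semistable bundles, \textit{together
with} $V$, is \'etale locally the stack of $g$-tuples of $r\times r$ matrices
with its tautological bundle. So one group and one polytope serve at all points
of $M(r,d)$, and nothing has to be glued. By tilting theory, (a) and (b) embed
$D^b(Y^-)$ in $D^b(Y^+)$. We restrict to $w=0$, divide by perfect complexes,
and apply Isik's theorem to obtain $\Phi_M$.

\subsection{Related works}
The space of triples and its critical loci are taken from~\cite{KT}. The
polytope, and the idea of moving weights into it by Koszul complexes, are due
to \v{S}penko and Van den Bergh~\cite{SV}, and were developed by
Halpern-Leistner and Sam~\cite{HLS}. Our $\tT$ is the analogue for curves of the
tilting bundle on the noncommutative Hilbert scheme in~\cite{LSV}. We quote no
result of these papers. The generation statement we need is proved in
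Section~\ref{sec:loop}, by a version of the induction of~\cite{SV} which uses
only facets. The space of framed bundles is Simpson's~\cite{Sim}. That bundles
and tuples of matrices have the same Luna slices can be read off
from~\cite{Las,LP}.

Comparing birational models through a common sheaf of algebras is the method
of~\cite{VdB}. The passage to singularity categories has precedents
in~\cite{BP,HLS}, and, for tilting bundles, in~\cite{OT,Hir}. Since~\cite{KT},
the theory of windows has been extended to much more general
stacks~\cite{Tod4,BPT}. It also gives semiorthogonal decompositions, which we
do not discuss. Our contribution is the global flip and the global bundle
$\tT$, which make that theory unnecessary for Theorem~\ref{thm:main}.

\subsection{Notation and convention}
We work over $\CC$. The bounded derived category of coherent sheaves is $D^b$,
and the unbounded derived category of quasi-coherent sheaves is
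$D_{\mathrm{qc}}$. We put $G=\GL_r(\CC)$. For a one parameter subgroup
$\lambda$ of $G$, its weights on $\CC^r$ are $\lambda_1,\ldots,\lambda_r$. We
say that $\lambda$ \textit{converges} at a point $x$ of a $G$-variety if
$\lim_{t\to0}\lambda(t)x$ exists. A subscript $U$ denotes base change to $U$.

\section{Tilting bundles and singularity categories}
In this section, we state the general theorems to be used, and explain how a
tilting bundle induces a functor between singularity categories.

\subsection{GIT quotients}\label{subsec:git}
Let $X$ be a smooth affine $G$-variety, and $X^{\pm}$ its semistable locus for
the character $\det^{\pm1}$. By the Hilbert--Mumford
criterion~\cite[Section~2]{Kin}, a point $x$ lies in $X^{\pm}$ if and only if
$\pm\sum_i\lambda_i\ge0$ for every $\lambda$ converging at $x$. The quotient of
$X^{\pm}$ is projective over $X\git G$, and is polarized by $\det^{\pm1}$.

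If $\lambda$ fixes $x$, let $\eta(\lambda,x)$ be the sum of its positive
weights on $T_x^{\vee}X$, minus the sum of its positive weights on $\gl_r$.

\begin{thm}[{Teleman~\cite[Section~2]{Tel}; see also~\cite{HL}}]
\label{thm:tel}
Let $\vV$ be a $G$-equivariant vector bundle on $X$. Suppose that for every
non-trivial $\lambda$ and every $\lambda$-fixed point $x$, all
$\lambda$-weights of $\vV|_x$ are less than $\eta(\lambda,x)$. Then the
restriction $H^i(X,\vV)^G\to H^i(X^{\pm},\vV)^G$ is bijective for all $i$.
\end{thm}

The hypothesis is only required at the centers of the Kempf--Ness strata. With
the above form we do not have to determine them.

\begin{thm}[Luna~\cite{Lun}]\label{thm:luna}
For $i=1,2$, let $X_i$ be a smooth affine $G$-variety and $x_i\in X_i$ a point
with closed orbit. Suppose that $x_1,x_2$ have the same stabilizer $H$, and
that $T_{x_1}X_1\cong T_{x_2}X_2$ as $H$-modules. Then there are a pointed
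affine $G$-variety $(S,s)$ and $G$-maps $(S,s)\to(X_i,x_i)$ such that
$S\git G\to X_i\git G$ is \'etale and
$S\cong X_i\times_{X_i\git G}S\git G$.
\end{thm}

Indeed, the slice theorem compares each $X_i$ in this way with $G\times^HN$,
where $N$ is the common normal representation. Take the fiber product over
$G\times^HN$.

\subsection{Singularity categories}
Let $Y$ be a smooth quasi-projective $\CC^{\ast}$-variety, $w\neq0$ a
homogeneous function on it, and $Y_0=w^{-1}(0)$. We denote by $\Dsg(Y_0)$ the
Verdier quotient of $D^b([Y_0/\CC^{\ast}])$ by the perfect complexes.

\begin{thm}[Isik~\cite{Isi}; see also~\cite{Shi}]\label{thm:isik}
Let $\sigma$ be a regular section of a vector bundle $F$ on a smooth
quasi-projective variety $P$. Let $Y$ be the total space of $F^{\vee}$, with
the scaling action on its fibers, and let $w$ be the pairing with $\sigma$.
Then $D^b(\sigma^{-1}(0))\simeq\Dsg(Y_0)$.
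\end{thm}

By construction, this equivalence commutes with tensoring by vector bundles on
$P$.

\subsection{Functors induced by tilting bundles}
Let $M$ be a projective variety with trivial $\CC^{\ast}$-action. Consider
equivariant morphisms of $\CC^{\ast}$-varieties
\begin{align*}
q^{\pm}\colon Y^{\pm}\stackrel{f^{\pm}}{\longrightarrow}Z\longrightarrow M,
\end{align*}
where $Y^{\pm}$ is smooth, $f^{\pm}$ is projective and $Z\to M$ is affine. Let
$w$ be a homogeneous function on $Z$ whose pull-backs to $Y^{\pm}$ are
non-zero. We say that a vector bundle $\tT$ on $Y^{\pm}$ \textit{generates
over} $M$ if $\dR q^{\pm}_{\ast}\cHom(\tT,-)$ kills no non-zero object of
$D_{\mathrm{qc}}(Y^{\pm})$. This property passes to open subsets of $M$, by
taking direct images. By flat base change, it can be checked on an \'etale
cover of $M$.

\begin{prop}\label{prop:formal}
Let $\tT^{\pm}$ be equivariant vector bundles on $Y^{\pm}$ such that $\tT^-$
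generates over $M$. Suppose that both
$\dR q^{\pm}_{\ast}\cEnd(\tT^{\pm})$ are concentrated in degree zero, where
they are the same sheaf $\Lambda$ of graded $\oO_Z$-algebras. Then there is a
fully faithful functor
\begin{align*}
\Dsg(Y_0^-)\hookrightarrow\Dsg(Y_0^+)
\end{align*}
which commutes with tensoring by vector bundles on $M$. It is an equivalence
if $\tT^+$ also generates over $M$.
\end{prop}
\begin{proof}
We first work with the bounded above derived categories of equivariant
coherent sheaves and of graded coherent right $\Lambda$-modules. Between them
we have the functors
\begin{align*}
\sL^{\pm}=(-)\otimes^{\dL}_{\Lambda}\tT^{\pm},\qquad
\sH^{\pm}=\dR q^{\pm}_{\ast}\cHom(\tT^{\pm},-),
\end{align*}
with $\sL^{\pm}$ left adjoint to $\sH^{\pm}$. The unit
$\mathrm{id}\to\sH^{\pm}\sL^{\pm}$ is an isomorphism, as one checks locally on
$M$ with a free resolution. Hence $\sH^{\pm}$ kills the cone of the counit.
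Since $\tT^-$ generates, $\sL^-$ and $\sH^-$ are inverse equivalences.

For an affine open set $U\subset M$, the bundle $\tT^-$ is a tilting bundle on
$Y^-_U$, which is smooth and projective over an affine variety. The
endomorphism ring $\Lambda(U)$ of such a bundle has finite global
dimension~\cite[Theorem~7.6]{HV}. Therefore $\sL^{\pm}$, like $\sH^{\pm}$,
preserves bounded complexes.

The function $w$ is a non-zero-divisor on $\oO_{Y^{\pm}}$ and on $\Lambda$, so
$\oO_{Y_0^{\pm}}$ and $\Lambda/w$ are the cones of $w$. It follows that
$\dR q^{\pm}_{\ast}\cEnd(\tT^{\pm}|_{Y_0^{\pm}})=\Lambda/w$, and we obtain
functors $\sL_0^{\pm},\sH_0^{\pm}$ for $Y_0^{\pm}$ and $\Lambda/w$. It also
follows that they are compatible with $\sL^{\pm},\sH^{\pm}$ under both
push-forward and derived pull-back along $Y_0^{\pm}\subset Y^{\pm}$ and
$\Lambda\to\Lambda/w$. In particular $\sH_0^-$ kills no non-zero object, and
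the first paragraph applies again. So $\Phi=\sL_0^+\sH_0^-$ has the right
adjoint $\Psi=\sL_0^-\sH_0^+$, and the unit $\mathrm{id}\to\Psi\Phi$ is an
isomorphism. So is the counit if $\tT^+$ generates.

By compatibility with push-forward, $\Phi$ and $\Psi$ preserve bounded
complexes. The perfect complexes on $Y_0^{\pm}$ form the thick subcategory
generated by the pull-backs of bounded complexes on $Y^{\pm}$, because
$Y^{\pm}$ is smooth and has an equivariant ample line bundle. By compatibility
with pull-back, $\Phi$ and $\Psi$ preserve them too. Hence the two functors
descend to the quotients, together with the unit and the counit. All the
functors used commute with tensoring by vector bundles on $M$.
\end{proof}

\section{Schur functors for representations of loop quivers}\label{sec:loop}
In this section, we define the bundle $\tT$, bound its weights, and show that
it generates all Schur functors. Here $g$ and $m$ are any positive integers.

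\subsection{The polytope of weights}
Let $e_1,\ldots,e_r$ be the standard basis of the weight lattice $\ZZ^r$ of
$G$. Let $\beta_1,\ldots,\beta_N$ be the list containing $g$ copies of each
$e_i-e_j$ with $i<j$, and $m$ copies of each $e_i$. The polytope
\begin{align*}
\Sigma=\Bigl\{\sum_{a=1}^Nc_a\beta_a : |c_a|\le\tfrac12\Bigr\}
\subset\mathbb{R}^r
\end{align*}
is invariant under $-1$ and under permutations of the coordinates.

Each facet of $\Sigma$ is parallel to a hyperplane spanned by some of the
$\beta_a$. Its normal vector $\ell$ is therefore determined up to scale by
equations of the form $\ell_i=0$ or $\ell_i=\ell_j$. The indicator vector of
the support of $\ell$ solves the same equations. Thus every facet has an outer
normal $\pm1_J$, where $1_J=\sum_{i\in J}e_i$ and
$\emptyset\neq J\subset\{1,\ldots,r\}$.

Fix an irrational number $\varepsilon$, and put
$\delta=(\varepsilon,\ldots,\varepsilon)$ and
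$\rho=\frac12\sum_{i<j}(e_i-e_j)$. For a vector bundle $V$ of rank $r$, define
\begin{align*}
\tT_{\varepsilon}(V)=\bigoplus_{\xi+\rho-\delta\in\Sigma}\Sch^{\xi}V.
\end{align*}
Here $\xi=(\xi_1\ge\cdots\ge\xi_r)\in\ZZ^r$, and $\Sch^{\xi}$ is the Schur
functor of highest weight $\xi$. The symmetries of $\Sigma$ give
\begin{align}\label{eq:dual}
\tT_{\varepsilon}(V)\cong\tT_{-\varepsilon}(V^{\vee}).
\end{align}

\begin{lem}\label{lem:weight}
For a non-trivial one parameter subgroup $\lambda$ of $G$, all
$\lambda$-weights of $\End(\tT_{\varepsilon}(\CC^r))$ are less than
\begin{align*}
n(\lambda)=(g-1)\sum_{i<j}|\lambda_i-\lambda_j|+m\sum_i|\lambda_i|.
\end{align*}
\end{lem}
\begin{proof}
We may assume that $\lambda$ is diagonal with
$\lambda_1\ge\cdots\ge\lambda_r$. Its largest weight on $\Sch^{\xi}\CC^r$ is
then $\langle\lambda,\xi\rangle$. Since $\varepsilon$ is irrational,
$\xi+\rho-\delta$ lies on no facet of $\Sigma$. So each summand satisfies
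\begin{align*}
\langle\lambda,\xi-\delta\rangle
<\frac12\sum_a|\langle\lambda,\beta_a\rangle|-\langle\lambda,\rho\rangle
=\frac{n(\lambda)}{2}.
\end{align*}
Applying this also to $\lambda^{-1}$, we find that all $\lambda$-weights of
$\tT_{\varepsilon}(\CC^r)$ lie at distance less than $n(\lambda)/2$ from
$\varepsilon\sum_i\lambda_i$.
\end{proof}

\subsection{Generation by Koszul complexes}

\begin{prop}\label{prop:gen}
Let $V$ be a vector bundle of rank $r$ on a scheme $Y$ of finite type, with
endomorphisms $A_1,\ldots,A_g$ and a map $v\colon V\to\oO_Y^{\oplus m}$.
Suppose that no fiber of $V$ has a non-zero subspace which is preserved by all
the $A_i$ and killed by $v$. Then every $\Sch^{\xi}V$ lies in the thick
subcategory $\cC\subset D^b(Y)$ generated by $\tT_{\varepsilon}(V)$.
\end{prop}
\begin{proof}
Let $\pi\colon\mathrm{Fl}\to Y$ be the bundle of complete flags
$V=W_1\supset\cdots\supset W_{r+1}=0$. For $\xi\in\ZZ^r$ and
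$\nu\in\rho+\ZZ^r$, put
\begin{align*}
L(\xi)=\bigotimes_i(W_i/W_{i+1})^{\otimes\xi_i},\qquad
B(\nu)=\dR\pi_{\ast}L(\nu-\rho).
\end{align*}
By the Borel--Weil--Bott theorem~\cite[Section~4.1]{Wey}, $B(\nu)$ vanishes if
two coordinates of $\nu$ agree. Otherwise it is a shift of
$\Sch^{\nu^+-\rho}V$, where $\nu^+$ is the decreasing rearrangement of $\nu$.
So $B(\nu)\in\cC$ if $\nu-\delta\in\Sigma$, and we must show that
$B(\nu)\in\cC$ for all $\nu$.

For $J\neq\emptyset$, let $\bB_J$ be the list containing $g$ copies of
$e_i-e_j$ for $i\in J$, $j\notin J$, and $m$ copies of $e_i$ for $i\in J$.
Write $\beta_I$ for the sum of a sublist $I$. We claim that for either sign
$\sigma$,
\begin{align}\label{eq:koszul}
B(\nu)\in\bigl\langle B(\nu-\sigma\beta_I):
\emptyset\neq I\subset\bB_J\bigr\rangle,
\end{align}
where the brackets denote the triangulated subcategory generated. Permuting
coordinates changes these objects only by shifts, so we may take
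$J=\{k,\ldots,r\}$. By assumption, $(A_1,\ldots,A_g,v)$ gives a nowhere
vanishing section of
\begin{align*}
K=\cHom(W_k,V/W_k)^{\oplus g}\oplus(W_k^{\vee})^{\oplus m}.
\end{align*}
Hence the Koszul complexes $\bigwedge^{\bullet}K$ and
$\bigwedge^{\bullet}K^{\vee}$ are exact. The bundle $K$ has a filtration with
quotients $L(-\beta)$ for $\beta\in\bB_J$. Tensoring the two complexes with
$L(\nu-\rho)$ and applying $\dR\pi_{\ast}$ gives \eqref{eq:koszul} for the two
signs.

Suppose that $B(\nu)\notin\cC$ for some $\nu$, and let $t$ be the least number
with $\nu-\delta\in t\Sigma$. Then $t>1$. As $\rho+\ZZ^r$ is discrete, we can
choose $\nu$ so that $t$ is minimal, and then so that $\nu-\delta$ lies on as
few facets of $t\Sigma$ as possible. Write $\nu-\delta=\sum_ac_a\beta_a$ with
$|c_a|\le t/2$. A point written in this way lies on the facet with outer normal
$\ell$ if and only if
\begin{align}\label{eq:facet}
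c_a=\frac t2\operatorname{sgn}\langle\ell,\beta_a\rangle
\quad\text{whenever }\langle\ell,\beta_a\rangle\neq0.
\end{align}

Choose a facet through $\nu-\delta$, with outer normal $\sigma1_J$. Changing
the signs of some $\beta_a$ does not affect $\Sigma$, so we may assume that
those not orthogonal to $1_J$ form the list $\sigma\bB_J$. Their coefficients
equal $t/2$. Passing to $\nu'=\nu-\sigma\beta_I$ with $I\neq\emptyset$ replaces
some of these coefficients by $t/2-1$, which lies strictly between $-t/2$ and
$t/2$. Thus $\nu'-\delta\in t\Sigma$. By \eqref{eq:facet}, this point has left
the chosen facet and has entered no new one. By minimality, every $B(\nu')$
lies in $\cC$. Then \eqref{eq:koszul} gives $B(\nu)\in\cC$, a contradiction.
\end{proof}

\section{Global geometry of Thaddeus pair moduli spaces}\label{sec:geom}
In this section, we construct $Y^{\pm}$ and prove Theorem~\ref{thm:main} (i).
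We then compare semistable bundles with tuples of matrices. Throughout,
$\mu=d/r\ge0$, and we assume that $M=M(r,d)$ is non-empty.

\subsection{Moduli spaces of framed bundles}
Let $\aA$ be the abelian category of semistable bundles of slope $\mu$,
including zero. A \textit{subobject} will mean a subobject in $\aA$. Fix
$p\in C$ and an integer $m\ge\max(g,r^2+2)$. For $E\in\aA$ we have
$H^1(E(mp))=0$, by Serre duality and semistability. So
\begin{align*}
E_p,\qquad F_0(E)=H^0(E(mp)),\qquad F_1(E)=H^0(E(mp)/E)
\end{align*}
are exact functors on $\aA$, of dimensions $1$, $m+\mu$ and $m$ times the rank
of $E$. The natural map $\psi\colon F_0\to F_1$ computes $\dR\Gamma(C,E)$, also
in families.

The moduli stack $\mM$ of rank $r$ objects of $\aA$ is smooth and irreducible.
Let $R$ be the moduli space of pairs $(E,\phi)$ with $E\in\mM$ and
$\phi\colon E_p\stackrel{\sim}{\to}\CC^r$. It is a smooth variety, affine over
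$M$, and
\begin{align*}
\mM=[R/G],\qquad M=R\git G.
\end{align*}
To see this, take the usual GIT presentation $\mM=[Q/\GL_n]$, in which
$Q\to M$ is a good quotient. The bundle of frames of $E_p$ over $Q$ is affine
over $M$. The group $\GL_n$ acts freely on it, since $E\mapsto E_p$ is
faithful, and $R$ is the quotient.

The stabilizer of $(E,\phi)$ is $\Aut(E)$, and the closed orbits are those of
polystable bundles. The three functors above define $G$-equivariant vector
bundles $V=\CC^r\otimes\oO_R$, $F_0$ and $F_1$ on $R$. We keep these names for
the bundles they induce on other spaces.

\begin{lem}\label{lem:RR}
Let $x=(E,\phi)\in R$, and let $H\subset\Aut(E)$ be a reductive subgroup. In
the rational representation ring of $H$, we have
\begin{align*}
[T_xR]=g[\gl_r],\qquad[F_0(E)]=(m+\mu)[\CC^r],\qquad[F_1(E)]=m[\CC^r].
\end{align*}
\end{lem}
\begin{proof}
Write $E=\bigoplus_iW_i\otimes E_i$, with irreducible $H$-modules $W_i$ and
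objects $E_i\in\aA$ of rank $r_i$. The last two identities follow from the
dimensions of $F_0(E_i)$ and $F_1(E_i)$. By Riemann--Roch,
$\chi(E_i,E_j)=(1-g)r_ir_j$. Hence
\[
[T_xR]-[\gl_r]=[\Ext^1(E,E)]-[\Hom(E,E)]=(g-1)[\gl_r].\qedhere
\]
\end{proof}

\begin{lem}\label{lem:pic}
Let $L$ be an equivariant line bundle on $R$ on which the scalars of $G$ act
with weight $k$. Then $L'=L^{\otimes r}\otimes(\det V)^{-k}$ is pulled back
from $M$.
\end{lem}
\begin{proof}
The scalars act trivially on $L'$. For a decomposition $E=E'\oplus E''$,
consider the weight on $L'|_E$ of the torus which scales $E'$. It depends only
on the rank of $E'$, because the moduli stacks of $E'$ and $E''$ are connected.
All ranks in $\aA$ are multiples of the denominator of $\mu$, which is the rank
of some $E_0\in\aA$. So we may compute this weight at $E=E_0^{\oplus n}$. There
$\GL_n$ acts on $L'|_E$ by a character which is trivial on scalars, hence
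trivial. Thus the weight is always zero.

For polystable $E$, the group $\Aut(E)$ is a product of general linear groups,
and we have shown that their centers act trivially on $L'|_E$. So $\Aut(E)$
acts trivially. By Kempf's lemma~\cite[Th\'eor\`eme~2.3]{DN}, this condition at
the closed orbits implies that $L'$ descends.
\end{proof}

\subsection{GIT quotients of the space of triples}
Let $X$ be the total space of $F_0\oplus F_1^{\vee}$ over $R$. We write its
points as $(E,u,v)$, omitting $\phi$. Since $X$ is affine over $M$,
Section~\ref{subsec:git} applies over affine open subsets of $M$. We obtain
semistable loci $X^{\pm}$ and projective morphisms
\begin{align*}
f^{\pm}\colon Y^{\pm}=X^{\pm}\git G\to Z=X\git G.
\end{align*}
The variety $Z$ is normal and affine over $M$, and the zero section gives a
closed embedding $M\subset Z$.

\begin{lem}\label{lem:stab}
Let $x=(E,u,v)\in X$.

(i) A one parameter subgroup $\lambda$ converges at $(E,\phi)\in R$ if and only
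if, for each $n$, the sum of its weight spaces in $\CC^r$ of weights $\ge n$ is
the fiber of a subobject $E^{\ge n}$. In that case it converges at $x$ if and
only if $u\in F_0(E^{\ge0})$ and $v$ vanishes on $F_1(E^{\ge1})$.

(ii) We have $x\in X^+$ if and only if $u\notin F_0(E')$ for every subobject
$E'\neq E$. We have $x\in X^-$ if and only if $v|_{F_1(E')}\neq0$ for every
subobject $E'\neq0$.

(iii) The group $G$ acts freely on $X^{\pm}$, and no non-trivial $\lambda$
converges at a point of $X^+\cap X^-$.
\end{lem}
\begin{proof}
(i) An equivariant extension of the orbit map to $\mathbb{A}^1\to R$ is an
equivariant family of framed objects of $\aA$. By the Rees construction, this
is a filtration of $E$ with quotients in $\aA$ which induces the weight
filtration on $E_p$. By exactness, $F_k$ takes this family to the Rees module
of the filtration $F_k(E^{\ge n})$. This gives the conditions on $u$ and $v$.

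(ii) If $u$ satisfies the stated condition and $\lambda$ converges at $x$, then
$E^{\ge0}=E$, so all $\lambda_i\ge0$. Conversely, if $u\in F_0(E')$ with
$E'\neq E$, then weight $0$ on $E'_p$ and weight $-1$ on a complement
destabilize $x$. Likewise the condition on $v$ forces $E^{\ge1}=0$, so all
$\lambda_i\le0$. If it fails for $E'$, use weight $1$ on $E'_p$ and weight $0$
on a complement.

(iii) If $h\in\Aut(E)$ fixes $x$, then $u\in F_0(\ker(h-1))$ and $v$ vanishes
on $F_1(\operatorname{im}(h-1))$. So $h=1$ if $x\in X^{\pm}$. The last
assertion follows from the proof of (ii).
\end{proof}

Thus $Y^{\pm}=X^{\pm}/G$ is smooth, and $(\det V)^{\pm1}$ is $f^{\pm}$-ample.
Stability on $X^+$ does not involve $v$, so $Y^+$ is the total space of
$F_1^{\vee}$ over $P^+=\{v=0\}$. Similarly $Y^-$ is the total space of $F_0$
over $P^-=\{u=0\}$. The scalars of $G$ contract $(E,u,0)$ and $(E,0,v)$ to
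$(E,0,0)$, so $f^{\pm}$ sends such a point to $[E]\in M\subset Z$.

We let $\CC^{\ast}$ act on $X$ by scaling $v$. Since $(E,u,tv)\cong(E,tu,v)$,
the induced action scales the fibers of both $Y^+\to P^+$ and $Y^-\to P^-$.

\subsection{Critical loci and the flip}
The function $w=v(\psi(u))$ is $G$-invariant and homogeneous, and we regard it
as a function on $Z$. On $Y^+$ it is the pairing with the section
$\sigma^+=\psi(u)$ of $F_1$ over $P^+$. On $Y^-$ it is the pairing with the
section $\sigma^-=v\circ\psi$ of $F_0^{\vee}$ over $P^-$.

\begin{prop}\label{prop:crit}
The section $\sigma^{\pm}$ is transverse to the zero section. Its zero scheme
is $\MT(r,\pm d)$, on which $f^{\pm}$ restricts to $\pi^{\pm}$. This is also
the critical scheme of $w$ on $Y^{\pm}$.
\end{prop}
\begin{proof}
The equation $\psi(u)=0$ says, in families, that $u$ is a section $s$ of $E$.
As $F_1(E')\to F_1(E)$ is injective, we have $H^0(E)\cap F_0(E')=H^0(E')$ for
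any subobject $E'$. So Lemma~\ref{lem:stab} (ii) identifies the zero scheme
with $\MT(r,d)$.

At a zero $(E,s)$, varying $u$ shows that the image of $d\sigma^+$ contains
that of $\psi$. Modulo the latter, $d\sigma^+$ is the map
$\Ext^1(E,E)\to H^1(E)$ given by composition with $s$. Its Serre dual
\begin{align*}
\Hom(E,\omega_C)\to\Hom(E,E\otimes\omega_C),\qquad
\alpha\mapsto s\otimes\alpha,
\end{align*}
is injective since $s\neq0$. This proves transversality.

By Serre duality, $F_1^{\vee}\to F_0^{\vee}$ computes the cohomology of
$E^{\vee}\otimes\omega_C$. So a zero $v$ of $\sigma^-$ is a section $s$ of that
bundle. It vanishes on $F_1(E')$ exactly when $s$ lies in
$(E/E')^{\vee}\otimes\omega_C$. The zero scheme is therefore $\MT(r,-d)$, and
the same argument gives transversality.

Finally, locally $w=\sum_j\sigma^{\pm}_jy_j$ with fiber coordinates $y_j$. By
transversality, its critical scheme is $\{\sigma^{\pm}=0,\ y=0\}$.
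\end{proof}

\begin{thm}\label{thm:flip}
The diagram $Y^+\to Z\leftarrow Y^-$ is a flip for $d>0$ and a flop for $d=0$.
Consequently Theorem~\ref{thm:main} (i) holds.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:stab} (iii) and the Hilbert--Mumford criterion, the points of
$X^+\cap X^-$ are stable for the quotient $X\to Z$. So $(X^+\cap X^-)/G$ is an
open subset of $Z$ over which both $f^{\pm}$ are isomorphisms.

Fix $E$. A subobject $E'$ is determined by $E'_p\subset E_p$, so the Quot
schemes of subobjects have dimension at most $r^2$. For $E'\neq E$, the
condition $u\in F_0(E')$ has codimension at least $m$. So does the condition
$v|_{F_1(E')}=0$ for $E'\neq0$. Hence $X\setminus X^{\pm}$ has codimension at
least $m-r^2\ge2$ in each fiber of $X\to R$. It follows that $f^{\pm}$ is
birational and an isomorphism in codimension one. It is not an isomorphism,
because it contracts the points of $P^{\pm}$ with underlying bundle $E$. These
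form a family of dimension at least $mr-\dim\Aut(E)>0$.

Any line bundle on $Y^{\pm}$ extends to an equivariant line bundle on the
smooth variety $X$. As $X$ is a vector bundle over $R$, it comes from $R$. By
Lemma~\ref{lem:pic}, it is numerically a multiple of $\det V$ over $Z$. So
$f^{\pm}$ has relative Picard number one. The canonical bundle comes from
$\omega_R\otimes\det F_0^{\vee}\otimes\det F_1$, on which the scalars have
weight $-(mr+d)+mr=-d$. Thus
\begin{align*}
\omega_{Y^{\pm}}^{\otimes r}\cong(\det V)^{-d}
\end{align*}
up to a pull-back from $M$.

Now $\det V$ is $f^+$-ample and $f^-$-anti-ample. In particular,
$Y^+\dashrightarrow Y^-$ is not an isomorphism. For $d>0$, the divisors
$-K_{Y^+}$ and $K_{Y^-}$ are relatively ample, and for $d=0$ they are
relatively numerically trivial. This proves the first assertion. By
Proposition~\ref{prop:crit}, the data $(Y^{\pm},Z,w)$ form a chart as in
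Appendix~\ref{sec:app}, with $U=M$.
\end{proof}

\subsection{\'Etale local descriptions}

\begin{lem}\label{lem:local}
Suppose that $g\ge2$. Every point of $M$ has an affine \'etale neighborhood $U$
with the following properties.

(i) There is a $G$-map $A=(A_1,\ldots,A_g)\colon R_U\to\gl_r^{\oplus g}$ such
that $\lambda$ converges at $x\in R_U$ whenever it converges at $A(x)$.

(ii) On $R_U$ there are equivariant isomorphisms $F_1\cong V^{\oplus m}$ and,
if $d=0$, also $F_0\cong V^{\oplus m}$.
\end{lem}
\begin{proof}
Represent the point by $x_0=(E,\phi)$, where
$E=\bigoplus_i\CC^{n_i}\otimes E_i$ and the $E_i$ are distinct stable bundles.
Then $\CC^r=\bigoplus_i\CC^{n_i}\otimes(E_i)_p$, and $x_0$ has stabilizer
$H=\prod_i\GL_{n_i}$.

Make the spaces $(E_i)_p$ into distinct simple modules over the free algebra on
$g$ generators. For instance, let the first generator be diagonal, with no
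eigenvalue repeated within or between the spaces, and let the second permute
each basis cyclically. The resulting module $\CC^r$ is a point
$a\in\gl_r^{\oplus g}$. It is semisimple, so its orbit is
closed~\cite[Section~3]{Kin}, and its stabilizer is $H$ by Schur's lemma. By
Lemma~\ref{lem:RR}, the tangent spaces at $x_0$ and at $a$ are isomorphic
$H$-modules. Theorem~\ref{thm:luna} now gives an affine \'etale neighborhood
$U$ with
\begin{align*}
R_U\cong\gl_r^{\oplus g}\times_{\gl_r^{\oplus g}\git G}U.
\end{align*}
The first projection satisfies (i).

By Lemma~\ref{lem:RR}, the isomorphisms in (ii) exist on the closed orbit of
$x_0$. Since $R_U$ is affine and $G$ is reductive, they extend to equivariant
homomorphisms on $R_U$. These degenerate on a closed invariant set disjoint
from that orbit. Its image in $U$ is closed and misses the given point, so it
remains to shrink $U$.
\end{proof}

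\section{Derived functors from the tilting bundle}
In this section, we verify the hypotheses of Proposition~\ref{prop:formal} for
the morphisms $q^{\pm}\colon Y^{\pm}\to Z\to M$ of Section~\ref{sec:geom}, and
deduce Theorem~\ref{thm:main} (ii).

\subsection{The tilting bundle on the flip}
We put $\tT=\tT_{\varepsilon}(V)$. On $X$ this bundle is pulled back from $R$,
so it is $G\times\CC^{\ast}$-equivariant. It descends to
$\CC^{\ast}$-equivariant bundles $\tT^{\pm}$ on $Y^{\pm}$. Let $\Lambda$ be the
$G$-invariant part of the direct image of $\cEnd(\tT)$ under $X\to M$.

\begin{thm}\label{thm:tilt}
Suppose that $g\ge2$ and $d\ge0$.

(i) Restriction gives isomorphisms
$\Lambda\stackrel{\sim}{\to}\dR q^{\pm}_{\ast}\cEnd(\tT^{\pm})$.

(ii) The bundle $\tT^-$ generates over $M$. If $d=0$, so does $\tT^+$.
\end{thm}
\begin{proof}
(i) Let $\lambda$ be non-trivial and fix $x\in X$. By Lemma~\ref{lem:RR}, as
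virtual representations of $\lambda$ we have
\begin{align*}
[T_x^{\vee}X]-[\gl_r]=(g-1)[\gl_r]+(m+\mu)[(\CC^r)^{\vee}]+m[\CC^r].
\end{align*}
Summing the positive weights and using $\mu\ge0$, we get
\begin{align*}
\eta(\lambda,x)=n(\lambda)+\mu\sum_{\lambda_i<0}|\lambda_i|\ge n(\lambda).
\end{align*}
By Lemma~\ref{lem:weight}, Theorem~\ref{thm:tel} applies to $\cEnd(\tT)$ on
$X_U$, for every affine open set $U\subset M$. As $X_U$ is affine, this proves
(i).

(ii) We may work over $U$ as in Lemma~\ref{lem:local}. On $Y_U^-$ we then have
endomorphisms $A_1,\ldots,A_g$ of $V$, and $v$ becomes a map
$V\to\oO^{\oplus m}$. Suppose that at some $x\in X_U^-$ a subspace
$0\neq W\subset\CC^r$ is preserved by the $A_i$ and killed by $v$. Let
$\lambda$ have weight $1$ on $W$ and weight $0$ on a complement. It converges
at $A(x)$, hence at the image of $x$ in $R_U$. It fixes $v$, and by
Lemma~\ref{lem:stab} (i) there is no condition on $u$, since $E^{\ge0}=E$. So
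$\lambda$ converges at $x$. As $\sum_i\lambda_i>0$, this contradicts
$x\in X_U^-$.

Proposition~\ref{prop:gen} now shows that all powers of $\det V$ lie in the
thick subcategory generated by $\tT^-$ on $Y_U^-$. Since $(\det V)^{-1}$ is
ample there, no non-zero object of $D_{\mathrm{qc}}(Y_U^-)$ is right orthogonal
to all of them. Hence $\tT^-$ generates over $M$.

If $d=0$, then on $Y_U^+$ the vector $u$ becomes a map $\oO^{\oplus m}\to V$.
No proper subspace $W$ of a fiber is preserved by the $A_i$ and contains the
image of $u$. Otherwise weight $0$ on $W$ and weight $-1$ on a complement would
destabilize the point, by the same argument. So Proposition~\ref{prop:gen}
applies to $V^{\vee}$, with the transposes of the $A_i$ and of $u$, and with
$-\varepsilon$ in place of $\varepsilon$. We conclude by \eqref{eq:dual} and
the ampleness of $\det V$ on $Y_U^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (ii)}
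Suppose first that $g\le1$. By Proposition~\ref{prop:crit}, the space
$\MT(r,-d)$ is empty or has dimension $r^2(g-1)-d$. So it is empty unless $g=1$
and $d=0$. In that case a non-zero section spans a subobject $\oO_C$. Both
spaces are then empty for $r>1$, and both are a reduced point over $[\oO_C]$
for $r=1$. The assertion is trivial in all these cases.

Now let $g\ge2$. By Proposition~\ref{prop:crit}, Theorem~\ref{thm:isik} applies
to $Y^{\pm}\to P^{\pm}$ and $\sigma^{\pm}$. By Theorem~\ref{thm:tilt},
Proposition~\ref{prop:formal} applies to $\tT^{\pm}$. We define $\Phi_M$ as the
composition
\begin{align*}
D^b(\MT(r,-d))\simeq\Dsg(Y_0^-)\hookrightarrow\Dsg(Y_0^+)\simeq D^b(\MT(r,d)).
\end{align*}
It is fully faithful, it is an equivalence for $d=0$, and each of its three
factors commutes with tensoring by vector bundles on $M$. \qed

\appendix
\section{Review on d-critical flips}\label{sec:app}
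We recall the terminology of~\cite[Sections~2 and~3]{Tod1}
and~\cite[Appendix~A]{KT}. Let $f^{\pm}\colon Y^{\pm}\to Z$ be projective
birational morphisms from smooth varieties to a normal variety. Assume that
they are isomorphisms in codimension one and have relative Picard number one.
They form a \textit{flip} if $-K_{Y^+}$ is $f^+$-ample and $K_{Y^-}$ is
$f^-$-ample. They form a \textit{flop} if $K_{Y^{\pm}}$ is numerically trivial
over $Z$ and $Y^+\dashrightarrow Y^-$ is not an isomorphism.

A smooth scheme has a unique d-critical structure, so for smooth $M^{\pm}$ the
definition reads as follows. Morphisms $\pi^{\pm}\colon M^{\pm}\to M$ form a
\textit{d-critical flip} (resp.~\textit{flop}) if $M$ is covered by open sets
$U$ admitting commutative diagrams
\begin{align*}
\xymatrix{
(\pi^{\pm})^{-1}(U) \ar@{^{(}->}[r] \ar[d]_-{\pi^{\pm}} &
Y^{\pm} \ar[d]_-{f^{\pm}} \ar[rd]^-{w^{\pm}} & \\
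U \ar@{^{(}->}[r] & Z \ar[r]_-{w} & \CC
}
\end{align*}
with the following properties. The bottom row is independent of the sign, and
$U\to Z$ is a closed embedding. The top arrow identifies $(\pi^{\pm})^{-1}(U)$
with the critical scheme of $w^{\pm}$, on which $w^{\pm}$ vanishes. Finally,
$f^{\pm}$ form a flip (resp.~flop).

The definition in~\cite{KT} is the analytic one, and our chart satisfies it
after analytification. The relative Picard number does not change: our
$Y^{\pm}$ is a vector bundle over the projective variety $P^{\pm}$, so
holomorphic and algebraic line bundles on it have the same first Chern classes.

\end{document}
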